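# Finite coherence for track props of arbitrary coarity

Claude

*Autonomous unpublished manuscript*

**Abstract –** We prove that a finite presentation of a prop has a finite, computable coherence basis if it is convergent and stays so when free generators are added. The operations may have any number of outputs, and the hypothesis is decidable for terminating presentations. This extends the coherence theorem of Guiraud and Malbos for algebraic track props. Convergence alone is not enough: a finite convergent presentation may have no finite coherence basis, and whether it has one is undecidable. The same construction shows that confluence is undecidable for finite terminating presentations of props and of pros.

**M.S.C. 2020 –** 18M85, 18N30, 68Q42.

## Introduction

In a monoidal category, the pentagon and the triangle force all diagrams of associativity and unit isomorphisms to commute [15]. A family of diagrams with this property is a *coherence basis*, and the point of Mac Lane's theorem is that a finite one exists. Squier's method explains this: for a convergent rewriting system, the confluence diagrams of the critical branchings generate all the others [21].

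Guiraud and Malbos turned this method into coherence theorems for track pros and props [8, Theorems 2.1.2 and 3.2.4]. Their theorem for props has two limitations. First, the presentation must be *algebraic*: each generator and each rule has exactly one output. This comes from the method, which orients the naturality of the crossing $\tau$. For a generator $\delta:1\to2$, those rules already give two normal forms to $(\delta\otimes1);(1\otimes\tau);(\tau\otimes1);(\tau\otimes1)$. Second, the theorem does not bound the size of the basis, and a finite 3-polygraph can have infinitely many critical branchings [14, 7].

One would like to prove that *every finite convergent presentation of a prop has a finite coherence basis*. We prove this under a decidable stability condition, with no restriction on arities. We also show that it is false in general, and that no algorithm recognises exactly the presentations for which it holds.

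### Coherence for a rule with two outputs

Take generators $\delta,\delta':1\to2$, $\mu:2\to1$ and $j:1\to1$, and the single rule
$$\nu:\ (\delta\otimes1);(1\otimes\mu)\ \Rrightarrow\ (\delta'\otimes1);(1\otimes\mu).$$
Two occurrences of its source never overlap. However, they can wrap around each other, with the first output of each leading to the second input of the other. The two applications of $\nu$ then form a square which is not an exchange relation. Inserting copies of $j$ on a connecting wire gives infinitely many independent squares. As a result, no finite set of 4-cells makes this track prop aspherical, and the route to coherence taken in [8] is closed.

Nevertheless, all these squares commute in every algebra. Cutting the two connecting wires leaves an exchange relation. In the cartesian 2-category $\mathbf{Cat}$, reconnecting the wires amounts to solving a fixed-point equation with a unique solution, and this preserves commutativity. This observation is the basis of our proof.

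### Organisation of the paper

Section 1 recalls rewriting in free props, and Section 2 proves the lemma on reconnecting wires.

**The finite coherence problem.** In Section 3, we attach to a finite presentation a finite set of critical branchings, each containing at most two variables. A presentation is *stably convergent* if it remains convergent whenever generators are added. Given termination, this is decided by the critical branchings.

**Theorem 3.2.2.** *A finite stably convergent presentation of a prop has a finite coherence basis, with one element for each critical branching.*

The theorem covers all finite convergent left-connected presentations. It also covers the finite presentations satisfying the hypothesis of [8, Theorem 3.2.4], once redundant rules are set aside (Proposition 3.3.1). As a non-algebraic application, 22 axioms give coherence for pseudo-bimonoids (Corollary 3.4.1).

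**The limits of finite coherence.** Section 4 shows that the hypothesis cannot be weakened to convergence, and that the conclusion cannot be strengthened to a finite homotopy basis.

**Theorem 4.3.1.** *Some finite convergent presentations of props have no finite coherence basis. The existence of such a basis is undecidable for finite convergent presentations. Confluence is undecidable for finite terminating presentations.*

The first and last assertions also hold for pros (Theorem 4.4.1). The first then strengthens the example, in [7], of a finite convergent 3-polygraph with no finite homotopy basis.

**Earlier work.** The coherence results of [17, 4] concern operations with one output. For arbitrary coarities, the closest work is that of Bonchi, Gadducci, Kissinger, Sobociński and Zanasi [1, 2], which treats confluence but not coherence. They decide confluence for terminating left-connected systems. In general they give a path-joinability criterion, which is necessary once formal generators are added to the signature. Proposition 3.2.1 is a variant of that criterion, and Theorem 4.3.1 shows that no algorithm exists for the unextended signature. Wrapping was discovered by Hellström [10]. Mimram obtained finitely many generalised critical pairs for 3-polygraphs [16].

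Opening a hole by inserting a symmetry is used for combs in [9], and feedback through fixed points is familiar from guarded traces [6]. Our undecidability proof is in the tradition of those for ground confluence [13] and graph rewriting [19]; see also [3] for cycle rewriting.

## 1. Preliminaries

We write $\otimes$ for $\star_0$, a semicolon for $\star_1$, and juxtaposition for $\star_2$. Paths and cycles in graphs are directed.

### 1.1. Circuits

**1.1.1. Networks.** A *signature* $\Sigma_2$ is a set of generators $f:m\to n$. A *network* has finitely many vertices labelled by generators, ordered lists of inputs and outputs, and wires. A wire goes from an input of the network or an output port of a vertex to an output of the network or an input port of a vertex. Each of these ends is used exactly once. A wire from an input to an output of the network is *bare*.

A *circuit* is a network without cycles. Circuits up to isomorphism are the 2-cells of the free prop on $\Sigma_2$ [12, 1]. A circuit is *left-connected* if it has a path from each input to each output.

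**1.1.2. Contexts.** A *hole* is a distinguished vertex. We write $K[D]$ for the substitution of $D$ into the hole of a network $K$. If this closes bare wires into a loop, the loop counts as a cycle. A *context* is a circuit with one hole; substituting a circuit into a context gives a circuit.

A set of vertices of a circuit is *convex* if every path between two of its elements stays in it. These are the sets whose contraction to a hole gives a context.

### 1.2. Presentations and bases

**1.2.1. Rewriting.** A *presentation* $\Sigma$ is a signature with a set of rules $\alpha:l_\alpha\Rrightarrow r_\alpha$ between circuits of the same type. A *step* is $C[\alpha]:C[l_\alpha]\Rrightarrow C[r_\alpha]$, for $C$ a context. The displayed copy of $l_\alpha$ is its *redex*. Termination, confluence and convergence refer to steps.

A *local branching* is a pair of steps with the same source. It is *independent* if it has the form $(C[\alpha,l_\beta],C[l_\alpha,\beta])$ for a circuit $C$ with two holes. The 3-cells of the free track 3-prop $\Sigma^S$ are the paths of steps and inverse steps, modulo cancellation and the *exchange relations*
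$$C[\alpha,l_\beta]\,C[r_\alpha,\beta]=C[l_\alpha,\beta]\,C[\alpha,r_\beta].$$
Indeed, these relations hold in every track prop, and they make both compositions of circuits functorial.

A *sphere* is a pair of parallel paths. A *confluence sphere* of $(A,B)$ is a sphere $(AA',BB')$, where $A'$ and $B'$ are paths of forward steps.

**1.2.2. Algebras.** An *algebra* $\mathcal A$ is a category $\mathcal C$, with a functor $\mathcal C^m\to\mathcal C^n$ for each generator $m\to n$ and a natural isomorphism for each rule. A sphere *commutes* in $\mathcal A$ if its two sides have the same value. A family $\Gamma$ of spheres is:

- a *homotopy basis* if $\Sigma^S/\Gamma$ is aspherical, that is, its parallel 3-cells are equal;
- a *coherence basis* if all spheres commute in every algebra in which those of $\Gamma$ commute.

The second condition says that the coherence problem of [8] has a positive answer for $\Sigma^S/\Gamma$. Every homotopy basis is a coherence basis. We use the following classical argument [18, 21].

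**1.2.3. Lemma.** *Let $\Sigma$ terminate, let $\mathcal D$ be a class of circuits closed under steps, and let $F$ be a functor from the groupoid of 3-cells to a groupoid. Suppose that each local branching with source in $\mathcal D$ has a confluence sphere whose sides are identified by $F$. Then $F$ identifies any two parallel paths that stay in $\mathcal D$.*

*Proof.* We show by Noetherian induction that all forward paths from $D\in\mathcal D$ to a normal form have the same target and the same image $\nu_D$. Given two of them, extend the confluence sphere of their first steps to a normal form, and apply the induction hypothesis to the targets of these two steps. It follows that each step from $D$ to $D'$ has image $\nu_D\nu_{D'}^{-}$. So the image of a path depends only on its ends. ∎

In particular, if $\Sigma$ is convergent, one confluence sphere for each local branching gives a homotopy basis.

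## 2. Feedback in algebras

Let $\gamma$ be a sphere made of steps $C_k[\alpha_k]$ and their inverses. Let $K$ be a network with a hole of the type of $\gamma$; it may have cycles through the hole. We call $K$ *admissible for $\gamma$* if each $K[C_k]$ is a circuit. The steps $K[C_k][\alpha_k]$ then form a sphere $K[\gamma]$.

**2.1. Lemma.** *If $K$ is admissible for $\gamma$, then $K[\gamma]$ commutes in every algebra in which $\gamma$ commutes.*

*Proof.* We may assume that $\gamma$ is a non-empty closed path whose value in $\mathcal A$ is an identity. Let $K$ have type $m\to n$, and cut the $q$ wires entering its hole. By admissibility, every cycle of $K$ meets the hole. So we obtain a context $K'$ of type $m+q\to n+q$, and $\mathcal A(K'[\gamma])$ is an identity.

Fix an object $u$ of $\mathcal C^m$. For a circuit $D$ on $\gamma$, write
$$\mathcal A(K'[D])(u,-)=(O_D,F_D):\mathcal C^q\to\mathcal C^n\times\mathcal C^q .$$
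The $j$-th component of $F_D$ depends on the $i$-th coordinate only if a path leads from the $i$-th new input to the $j$-th new output. This relation is acyclic, since $K[D]$ is a circuit. Hence the iterate $F_D^q$ is a constant functor. So $F_D$ fixes exactly one object $z_D$, and exactly one morphism, the identity of $z_D$.

For a natural transformation $\varphi:F\Rightarrow F'$ and a morphism $h:z\to z'$, put $\varphi\cdot h=\varphi_{z'}\circ Fh$. Let $P$ be a portion of $\gamma$ from $D$ to $D'$, and write $\mathcal A(K'[P])(u,-)=(\omega,\varphi)$. We claim that there is an isomorphism $h:z_D\to z_{D'}$ such that
$$\varphi\cdot h=h\qquad\text{and}\qquad\omega\cdot h=\mathcal A(K[P])_u. \tag{$*$}$$

First let $P=C[\alpha]$ be a step. Since $K[C]$ is acyclic, we can label its wires by isomorphisms as follows. The inputs carry the identity of $u$. A vertex $f$ sends the tuple $k$ on its inputs to $\mathcal A(f)(k)$, and the hole sends $k$ to $\mathcal A(\alpha)\cdot k$. By the definition of whiskering, the outputs carry $\mathcal A(K[P])_u$. Let $h$ be the tuple on the cut wires. Reading the same labelling on $K'[C]$ gives $(*)$. The first equation shows that the source and target of $h$ are fixed by $F_D$ and $F_{D'}$, so they are $z_D$ and $z_{D'}$.

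By naturality, $(\varphi'\circ\varphi)\cdot(h'\circ h)=(\varphi'\cdot h')\circ(\varphi\cdot h)$. So $(*)$ is preserved by composition and inversion, which proves the claim.

For $P=\gamma$, both $\omega$ and $\varphi$ are identities. Then $h=F_Dh$, so $h$ is an identity, and so is $\mathcal A(K[\gamma])_u=O_Dh$. ∎

**2.2. Corollary.** *Suppose that two steps have disjoint redexes, and that each redex is still a redex after the other step. Then the resulting square commutes in every algebra.*

*Proof.* The square is $K[\gamma]$, where $\gamma$ is the exchange relation on $l_\alpha\otimes l_\beta$ and $K$ is obtained by contracting both redexes to one hole. The hypothesis says that $K$ is admissible. ∎

## 3. Coherence for stably convergent presentations

### 3.1. Generic branchings

**3.1.1. Variables and instances.** Let $\Sigma^+$ be $\Sigma$ with countably many new generators of each type, called *variables*, and no new rule. A vertex labelled by a variable lies in the context of every step.

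Consider a circuit, path or sphere whose variables occur once each. An *instance* of it is obtained in two stages. First, each variable $x:p\to q$ is replaced by a circuit $X:p+i\to q+j$, whose extra inputs and outputs become inputs and outputs of the whole. Then the result is placed in a context. These operations create no cycle, so they send steps to steps.

The *opening* $\gamma^\circ$ is the instance in which each $X$ is the symmetry $p+q\to q+p$. It deletes the variable, turning its inputs into outputs and its outputs into inputs. Every instance of a sphere $\gamma$ has the form $K[\gamma^\circ]$, where $K$ consists of a hole, the substituted circuits and the outer context. This $K$ is admissible, because $K[C_k^\circ]$ is an instance of the context $C_k$.

**3.1.2. Critical branchings.** The source of a rule may have bare wires. To treat redexes as sets of vertices, we mark each bare wire of a redex by a dummy vertex, which stands for an identity. For a local branching, we superimpose the two markings using distinct dummies, and we add to each redex the dummies lying on its internal wires. The two redexes become convex sets $U$ and $V$.

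A local branching of $\Sigma^+$ is *generic* if, for such a marking, its source has no bare wire and the vertices outside $U\cup V$ are:

- at most one variable $x$, whose inputs all come from $U$ and whose outputs all go to $V$;
- at most one other variable $y$, whose inputs all come from $V$ and whose outputs all go to $U$.

Each variable must have at least one input and one output. A generic branching is *critical* if its steps are distinct and not independent.

Every wire of a generic branching touches $U\cup V$. So a finite presentation has finitely many critical branchings, up to renaming variables and reordering inputs and outputs, and they can be listed effectively.

**3.1.3. Lemma.** *Every local branching of $\Sigma^+$ is an instance of a generic one.*

*Proof.* Let $X$ be the set of vertices outside $U\cup V$ that lie on a path from $U$ to $V$. Define $Y$ likewise with paths from $V$ to $U$. By convexity, there is no path from $X$ to $U$, from $V$ to $X$, from $Y$ to $V$, or from $U$ to $Y$. Hence $X$ and $Y$ are disjoint, and no path joins them.

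The set $H=U\cup V\cup X\cup Y$ is convex, since it consists of all vertices lying between two vertices of $U\cup V$. So the branching is obtained by placing the subcircuit $H$ in a context.

In $H$, contract $X$ and $Y$, when non-empty, to variables $x$ and $y$, and delete their wires to the boundary of $H$. Call the result $G$. The inputs of $x$ come from $U\setminus V$ and its outputs go to $V\setminus U$, and symmetrically for $y$.

A path leaving $x$ stays in $V\setminus U$. Otherwise it would first enter $U$, $x$ or $y$, giving in $H$ a path from $X$ to $U$, from $V$ to $X$, or from $X$ to $Y$. Dually, a path arriving at $x$ runs inside $U\setminus V$. So $x$ lies on no cycle, on no path from $U$ to $U$, and on no path from $V$ to $V$. The same holds for $y$.

Thus $G$ is a circuit in which $U$ and $V$ are convex. They define a generic branching, and substituting $X$ and $Y$ gives back the branching on $H$. ∎

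### 3.2. The coherence theorem

**3.2.1. Proposition.** *A finite terminating presentation is stably convergent if and only if its critical branchings are confluent in $\Sigma^+$. This condition is decidable.*

*Proof.* The condition is clearly necessary. Conversely, added generators can be treated as variables, so it suffices to prove that $\Sigma^+$ is convergent. It terminates, because opening all variable vertices sends a rewriting sequence of $\Sigma^+$ to one of $\Sigma$. It is locally confluent by Lemma 3.1.3, hence confluent. Finally, each circuit has finitely many reducts, which can be computed. ∎

**3.2.2. Theorem.** *Let $\Sigma$ be finite and stably convergent. For each critical branching $b$, choose a confluence sphere $\omega_b$ in $\Sigma^+$.*

1. *The finitely many openings $\omega_b^\circ$ form a coherence basis of $\Sigma$.*
2. *The instances of the $\omega_b$ in $\Sigma$ form a homotopy basis. In particular, if no critical branching contains a variable, the $\omega_b$ form a finite homotopy basis.*

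*Proof.* By Lemma 3.1.3, a local branching of $\Sigma$ has two equal steps, is independent, or is an instance of a critical branching $b$. In the last case, the corresponding instance of $\omega_b$ is a confluence sphere for it. Lemma 1.2.3 gives (2).

If $\omega_b^\circ$ commutes in an algebra, then so does every instance of $\omega_b$, by 3.1.1 and Lemma 2.1. So (1) follows from (2). ∎

**3.2.3. Corollary.** *A finite convergent presentation whose rules have left-connected sources is stably convergent. Hence it has a finite coherence basis.*

*Proof.* Write a critical branching as $b=K[b^\circ]$, and choose a confluence sphere $\gamma$ of $b^\circ$ in $\Sigma$. Let $C[\alpha]$ be a step of $\gamma$ such that $K[C[l_\alpha]]$ is a circuit. A cycle of $K[C]$ could be continued through $l_\alpha$, so $K[C]$ is a circuit, and so is $K[C[r_\alpha]]$. By induction along the two sides of $\gamma$, the network $K$ is admissible. Then $K[\gamma]$ is a confluence sphere of $b$. ∎

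**3.2.4. Lemma.** *Suppose that all sources of rules are left-connected. Suppose also that, whenever two redexes overlap, gluing the two sources along their common part gives a left-connected circuit. Then no critical branching contains a variable.*

*Proof.* Disjoint redexes are independent: a cycle created by contracting both would lift to a cycle of the source. For overlapping redexes, a variable would lead from an output of the glued circuit to one of its inputs, and close a cycle. ∎

### 3.3. Application: algebraic presentations

In [8], convergence of an algebraic presentation refers to a 3-polygraph $S\Sigma$, in which $\tau$ is a generator. Put $s_1=\tau\otimes1$ and $s_2=1\otimes\tau$. The rules of $S\Sigma$ are planar representatives of the rules of $\Sigma$, together with $\tau;\tau\Rrightarrow\mathrm{id}_2$, $s_1;s_2;s_1\Rrightarrow s_2;s_1;s_2$, and naturality rules. The latter move a generator through a crossing entered by its output.

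**3.3.1. Proposition.** *Let $\Sigma$ be finite and algebraic, with $S\Sigma$ convergent. Let $R$ be the set of its rules whose planar source has no crossing. Then $R$ is stably convergent, and the two sides of any other rule have the same $R$-normal form. Moreover, $\Sigma$ has a finite homotopy basis.*

*Proof.* The naturality rules rewrite every planar 2-cell into a word in crossings followed by a forest without crossings. An $R$-step on circuits can be performed on any representative of this form, since its redex is a subtree of the forest. So $R$ terminates.

Let $D=\sigma;t$ be an $R$-irreducible circuit $n\to1$, with $\sigma$ a permutation and $t$ a planar tree. Let $\tau_{1,k}$ be the word that moves the first strand across the next $k$. Represent $\sigma$ recursively by a word $\hat\sigma=(1\otimes\hat\sigma');(\tau_{1,k}\otimes\mathrm{id})$, and put
$$\hat D=(1\otimes\hat\sigma);\tau_{1,n};(t\otimes1).$$
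This 2-cell represents $(1\otimes D);\tau$. We check that it is a normal form of $S\Sigma$.

- Two strands cross at most once, and each strand crosses those starting on its right before those starting on its left. This excludes $\tau;\tau$ and $s_1;s_2;s_1$.
- No output of a generator enters a crossing, so no naturality rule applies.
- If a source with one output contains a crossing, then both outputs of a last crossing enter generators. No crossing of $\hat D$ has this property.
- A source without crossings would give an $R$-redex of $D$.

Hence two $R$-irreducible circuits with one output that are congruent modulo $\Sigma$ are equal. This proves the assertion on the other rules.

Two overlapping subtrees glue to a tree. So the critical branchings of $R$ have one output and, by Lemma 3.2.4, no variable. They are therefore confluent. Theorem 3.2.2 gives a finite homotopy basis of $R$. For each other rule, add one sphere identifying it with a path of $R$-steps and their inverses. ∎

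Thus the hypothesis of [8], as stated there, excludes the commutativity rule $\tau;\mu\Rrightarrow\mu$. Indeed, in the presentation given there for symmetric monoidal categories, $s_1;s_2;s_1;(\mu\otimes1)$ has the two normal forms $s_1;s_2;(\mu\otimes1)$ and $s_2;s_1;s_2;(\mu\otimes1)$. We return to such rules in Section 3.5.

### 3.4. Application: coherence for pseudo-bimonoids

Let $\mathrm{Bim}$ have generators $\mu:2\to1$, $\eta:0\to1$, $\delta:1\to2$ and $\varepsilon:1\to0$. Its ten rules are
$$(\mu\otimes1);\mu\Rrightarrow(1\otimes\mu);\mu,\qquad(\eta\otimes1);\mu\Rrightarrow\mathrm{id}_1,\qquad(1\otimes\eta);\mu\Rrightarrow\mathrm{id}_1,$$
their three mirror images for $\delta$ and $\varepsilon$, and
$$\mu;\delta\Rrightarrow(\delta\otimes\delta);(1\otimes\tau\otimes1);(\mu\otimes\mu),\qquad\eta;\delta\Rrightarrow\eta\otimes\eta,\qquad\mu;\varepsilon\Rrightarrow\varepsilon\otimes\varepsilon,\qquad\eta;\varepsilon\Rrightarrow\mathrm{id}_0.$$
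This system terminates [1] and is confluent [2].

**3.4.1. Corollary.** *$\mathrm{Bim}$ has 22 critical branchings, and their confluence spheres form a homotopy basis.*

*Proof.* Each source consists of two vertices joined by one wire, and is left-connected. Two distinct overlapping redexes share one vertex, labelled $\mu$ or $\delta$, and use different ports of it.

At a vertex $\mu$, two sources use the first input, one uses the second input, and three use the output. This gives $2\cdot1+2\cdot3+1\cdot3=11$ overlaps, and dually there are 11 at $\delta$. Each glued circuit is a left-connected tree, so no further wire can join its vertices. Apply Lemma 3.2.4, Proposition 3.2.1 and Theorem 3.2.2. ∎

Since this is a homotopy basis, the 22 axioms give coherence in every strict symmetric monoidal 2-category.

### 3.5. Commutativity rules

A rule such as $\tau;\mu\Rrightarrow\mu$ never terminates on circuits. The method extends to such rules by rewriting modulo, in the manner of [11, 5].

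Let $\Sigma$ be finite, with rules $R\sqcup E$. An *$E$-step* is a step of $E$ or the inverse of one. A *descent* is a path of $R$-steps and $E$-steps.

**3.5.1. Theorem.** *Suppose that no descent contains infinitely many $R$-steps. Suppose that each critical branching $(A,B)$ of $R\sqcup E\sqcup E^-$, with $A$ an $R$-step, has a sphere $\omega=(AA',BB')$ in $\Sigma^+$. Here $A'$ and $B'$ are descents, and $B'$ begins with an $R$-step if $B$ is an $E$-step. Then the finitely many $\omega^\circ$, together with the closed paths of $E$-steps at $R$-irreducible circuits, form a coherence basis.*

*Proof.* Fix an algebra in which these spheres commute. By Lemmas 3.1.3 and 2.1, every local branching $(A,B)$ with $A$ an $R$-step has a commuting sphere of the stated form. In particular, $E$-steps preserve $R$-reducibility.

Call two descents from $D$ to $R$-irreducible circuits equivalent if one has the same value as the other followed by a path of $E$-steps. We show that there is a single class, by induction along descents containing an $R$-step. This is clear if $D$ is irreducible.

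Otherwise, let $D'$ be joined to $D$ by $E$-steps. By induction, the descents that begin with a given $R$-step from $D'$ form one class. The spheres for two $R$-steps show that this class $\nu(D')$ does not depend on the step. The spheres for an $E$-step $B$ from $D'$ to $D''$ show that $B\,\nu(D'')=\nu(D')$. So every descent from $D$ to an irreducible circuit lies in $\nu(D)$.

Consequently, the value of any closed path is conjugate to that of a closed path of $E$-steps at an irreducible circuit. It is therefore an identity. ∎

## 4. The limits of finite coherence

### 4.1. Coherence without asphericity

**4.1.1. Proposition.** *The one-rule presentation of the introduction is stably convergent, and the empty family is a coherence basis for it. It has no finite homotopy basis.*

*Proof.* A step only relabels a vertex $\delta$ as $\delta'$, and distinct redexes are disjoint, even in $\Sigma^+$. So the presentation terminates, and each pair of distinct steps is closed by a square as in Corollary 2.2. The first assertion follows from that corollary and Lemma 1.2.3.

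Build $D_n:2\to2$ from two copies of the source of $\nu$. Connect the first output of the first copy to the second input of the second through $n$ vertices $j$. Connect the first output of the second copy directly to the second input of the first. The component of $D_n$ consists of four circuits and four steps, forming a square. Contracting both redexes creates a cycle, so no exchange relation applies, and the square is a non-trivial closed 3-cell.

A homotopy basis must therefore contain a sphere $\gamma$ such that some $C[\gamma]$ is a non-trivial sphere of this component. That sphere uses both redexes. The vertices of $\gamma$ form a convex set containing both, so they include the $n$ vertices $j$. As $n$ is arbitrary, the basis is infinite. ∎

### 4.2. A family of presentations

**4.2.1. Definition.** Fix a finite alphabet $I$, a letter $a_0\in I$, and monoid morphisms $\varphi,\psi:I^*\to\{0,1\}^*$. A *solution* is a word $w$ with $\varphi(wa_0)=\psi(wa_0)$. The existence of a solution is undecidable: this is Post's correspondence problem [20] with a prescribed last letter. If $w$ is a solution, so is $wa_0w$.

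The signature has one generator $d:2\to0$. Every other generator has one input, and its number of outputs is:

- zero for $c$;
- one for $m_1,m_2,b,e,f,0,1$;
- two for $g,k,z$, and for $a$ and $\bar a$ with $a\in I$;
- four for $u_1,u_2$.

We write these generators as function symbols, whose arguments are attached to their *outputs*. The root of a term is thus an input, and the letters $p,q,s,t,v$ are outputs. The leaves $d$ and $d'$ are the first and second inputs of one vertex $d$. If $d'$ is not displayed, it is a second input of the circuit.

The presentation $\Theta$ has the following rules, with $i\in\{1,2\}$, $a\in I$, $\epsilon\in\{e,f\}$ and $j\in\{0,1\}$.

1. $g(m_i(s),t)\Rrightarrow b\big(u_i(\varphi(a_0)c,\psi(a_0)c,s,t)\big)$.
2. $m_1(d)\Rrightarrow m_2(d)$.
3. $u_i(p,q,s,a(t,v))\Rrightarrow\bar a\big(u_i(\varphi(a)p,\psi(a)q,s,t),v\big)$.
4. $u_1(p,q,d,t)\Rrightarrow e\big(u_2(p,q,d,t)\big)$.
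5. $u_1(p,q,s,h(\vec t\,))\Rrightarrow e\big(u_2(p,q,s,h(\vec t\,))\big)$, for each generator $h\notin I\cup\{d\}$.
6. $u_1(p,q,d,d')\Rrightarrow k(p,q)$ and $u_2(p,q,d,d')\Rrightarrow z(p,q)$.
7. $\bar a(\epsilon(t),v)\Rrightarrow\epsilon(\bar a(t,v))$ and $b(\epsilon(t))\Rrightarrow b(t)$.
8. $k(jp,jq)\Rrightarrow k(p,q)$, $\;z(jp,q)\Rrightarrow z(p,q)$, $\;z(c,jq)\Rrightarrow z(c,q)$, and $k(L,M)\Rrightarrow e(z(L,M))$ for $L\in\{0p,1p,c\}$ and $M\in\{0q,1q,c\}$ with different first symbols.
9. $k(c,c)\Rrightarrow f(z(c,c))$.

Let $\Theta_0$ be $\Theta$ without rule (9).

**4.2.2. Lemma.** *$\Theta$ terminates.*

*Proof.* Order the following five numbers lexicographically:

- the number of vertices labelled $g$, $m_1$ or a letter of $I$;
- the number labelled $u_1$ or $d$;
- the number labelled $k$, $0$ or $1$;
- the number labelled $e$ or $f$;
- the number of pairs formed by a vertex $\bar a$ and a vertex $e$ or $f$ reachable from it.

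Rules (1)–(3) decrease the first, (4)–(6) the second, (8) and (9) the third, and (7) the fourth or fifth. Each leaves the earlier numbers unchanged. ∎

**4.2.3. Local branchings.** On both sides of each rule, there is no bare wire, the root reaches every output, and the second input, if any, reaches none. So a step does not change reachability between the vertices outside its redex. Two disjoint redexes therefore give a square as in Corollary 2.2.

A copy of a source is always a redex, except for rule (4). That rule requires that no path lead from $p$, $q$ or $t$ to $d'$. In particular, (4) and (6) never apply at the same root.

Each source consists of a root and vertices attached directly to it. Hence two overlapping redexes have the same root, or the root of one is a non-root vertex of the other. Comparing the sources leaves four cases, for which we choose confluence spheres.

**(a)** *Rules (4) and (5) at the same root.* The two targets are equal.

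**(b)** *Rules (4) and (3) at the same root.* The paths (4), (3) and (3), (4), (7) have the same target.

**(c)** *Rule (5), and a rule $\rho$ rooted at its vertex $h$.* No target of a rule has its root in $I\cup\{d\}$. So a rule (5) still applies after $\rho$, and $\rho$ still applies after (5), with the same result.

In these three cases, the sphere is $K[\gamma]$, where $K$ is admissible and $\gamma$ is the corresponding sphere on the two glued sources. There are finitely many such $\gamma$.

**(d)** *Rules (1) and (2), on $g(m_1(d),T)$.* Following first outputs from the second output of $g$, write
$$T=a_1(a_2(\cdots a_n(T',v_n)\cdots,v_2),v_1),$$
with $n\geq0$ and $T'$ not starting with a letter of $I$. Put $w=a_n\cdots a_1$ and $W[-]=b(\bar a_1(\cdots\bar a_n(-,v_n)\cdots,v_1))$. By (1) and (3), the two sides reduce to
$$W\big[u_i(\varphi(wa_0)c,\psi(wa_0)c,d,T')\big],\qquad i=1,2.$$

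*First suppose that $T'$ is not the second input of our vertex $d$.* If $T'$ starts with a generator $h\neq d$, apply (5) to the first side. Otherwise $T'$ is an output or enters another vertex $d$. It then has no path to $d'$, and we apply (4). In both cases, the new vertex $e$ moves to $b$ and disappears by (7), which gives the second side.

*Now suppose that $T'=d'$.* By (6) and (8), the second side reduces to $W[z(c,c)]$. If $w$ is not a solution, the first side reduces to $W[e(z(c,c))]$, and then to $W[z(c,c)]$. If $w$ is a solution, it reduces to $W[k(c,c)]$. Rule (9) then gives $W[f(z(c,c))]$, which reduces to $W[z(c,c)]$. In either case, the resulting sphere is obtained by placing in a context a sphere $\omega_w$ of type $1\to n$, whose outputs are $v_1,\dots,v_n$.

### 4.3. Undecidability

**4.3.1. Theorem.** *$\Theta_0$ is confluent if and only if there is no solution. $\Theta$ is always convergent, and it has a finite coherence basis if and only if there is no solution. Consequently:*

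1. *some finite convergent presentations of props have no finite coherence basis;*
2. *the existence of a finite coherence basis is undecidable for finite convergent presentations of props;*
3. *confluence is undecidable for finite terminating presentations of props.*

*Proof.* By 4.2.2 and 4.2.3, $\Theta$ is convergent, and so is $\Theta_0$ when there is no solution. If $w$ is a solution, the source of $\omega_w$ has the two normal forms $W[k(c,c)]$ and $W[z(c,c)]$ in $\Theta_0$.

*Suppose that there is a solution.* Let $\mathcal C$ be the groupoid whose objects are the natural numbers, each with automorphism group $\mathbb Z/2$, and with no other morphisms. Let $S$ and $Z$ be the endofunctors given on objects by $n\mapsto n+1$ and $n\mapsto0$, both acting identically on $\mathbb Z/2$. Interpret the generators by
$$a,\bar a\mapsto(S,\mathrm{Id}),\qquad b\mapsto Z,\qquad g,k,z\mapsto(Z,Z),\qquad u_i\mapsto(Z,Z,Z,\mathrm{Id}),$$
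and $m_i,e,f,0,1\mapsto\mathrm{Id}$. The generators $c$ and $d$ have a unique interpretation. The two sides of each rule then have the same value.

For $N\geq0$, define an algebra $\mathcal A_N$ by interpreting each rule as an identity, except for the rules
$$\theta_a:\bar a(f(t),v)\Rrightarrow f(\bar a(t,v)).$$
At the object $N$, these act by the non-trivial automorphism on the output $v$. All their other components are identities.

We examine the spheres of 4.2.3 in $\mathcal A_N$. The squares commute by Corollary 2.2. In case (c) with $\rho=\theta_a$, each side has one step $\theta_a$, evaluated at the same object, so the sphere commutes. The only other spheres containing a step $\theta_a$ come from the $\omega_w$ with $w$ a solution. In $\omega_w$, the vertex $f$ passes $\bar a_r$ once for each $1\leq r\leq n$. That step is evaluated at the object $r-1$ and acts on $v_r$. So $\omega_w$ commutes if and only if $n\leq N$.

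Thus each sphere of 4.2.3 commutes in $\mathcal A_N$ for all large $N$. These spheres form a homotopy basis, so any sphere is a consequence of finitely many of them. Hence any finite family of spheres commutes in some $\mathcal A_N$. But there are solutions $w$ longer than $N$, and for them $\omega_w$ does not commute. So no finite family is a coherence basis.

*Suppose that there is no solution.* Let $\Gamma$ consist of the finitely many spheres $\gamma$ of cases (a)–(c), and the sphere of case (d) on $g(m_1(d),t)$, with $t$ an output. Fix an algebra in which $\Gamma$ commutes. By Lemma 2.1 and Corollary 2.2, the squares and all spheres of cases (a)–(c) commute.

Let $\mathcal D$ be the class of circuits in which the second input of every vertex $d$ is an input of the circuit. It is closed under steps. In $\mathcal D$, the three vertices $g,m_1,d$ of case (d) form a convex set, so that branching is closed by the last sphere of $\Gamma$, placed in a context. By Lemma 1.2.3, every sphere staying in $\mathcal D$ commutes.

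A sphere of case (d) with $T'\neq d'$ has the form $K[\gamma]$, with $K$ admissible and $\gamma$ in $\mathcal D$. Here $\gamma$ is the same sphere on the vertices $g,m_1,d,a_1,\dots,a_n$, together with $h$ if it is used. So it commutes by Lemma 2.1.

It remains to treat $\omega_w$. Compare it with the sphere $\omega'_w$ of case (d) for $T'=c$, with $d'$ an input, which stays in $\mathcal D$. In both spheres, no output is reachable from the redex of a step (2), (5), (6) or (8), so these steps have identity values. Since $w$ is not a solution, the remaining steps, of types (1), (3) and (7), are the same in both spheres. The component of such a step at $v_r$ depends only on its rule and on the path from the root to $v_r$, and these agree. So $\omega_w$ commutes because $\omega'_w$ does.

All spheres of 4.2.3 now commute, and Lemma 1.2.3 shows that $\Gamma$ is a coherence basis.

For (1), take $\varphi=\psi$. Assertions (2) and (3) follow from Post's theorem. ∎

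### 4.4. The case of pros

For a 3-polygraph with one 0-cell and one 1-cell, algebras and coherence bases are defined as in 1.2.2, using planar 2-cells and contexts. Lemma 1.2.3 holds with the same proof.

**4.4.1. Theorem.** *Confluence is undecidable for finite terminating 3-polygraphs with one 0-cell and one 1-cell. Some finite convergent 3-polygraphs of this kind have no finite coherence basis.*

*Proof.* In $\Theta$ and $\Theta_0$, replace rule (4) by
$$(4')\qquad u_1(p,q,s,d)\Rrightarrow e\big(u_2(p,q,s,d)\big).$$
All rules are now planar, with an undisplayed $d'$ as the right-hand input. The proof of termination is unchanged.

By exchange, every planar 2-cell is a forest of one-input generators followed by a 2-cell built from $d$ alone. So 2-cells correspond bijectively to forests whose leaves are outputs, $d$ or $d'$, subject to one condition. Reading $d$ and $d'$ as opening and closing brackets, the word of leaves must be well bracketed, with no output inside a bracket. Here $c$ counts as a vertex, not as a leaf.

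Planar steps are exactly the term rewriting steps on these forests. The only point to check is that a term redex of (2) or (4′) is a sub-2-cell. Its leaf $d$ is its last leaf. Compose first all one-input vertices other than its root and the descendants of that root. Then compose the vertices $d$ nested inside the bracket opened by that leaf. The root wire is now adjacent to the wire $d'$, so the source can be composed next.

Disjoint redexes again give squares, and the overlaps are those of cases (c) and (d). In case (d), if $T'$ is a leaf, it immediately follows an opening bracket, so it is not an output. Either it is the matching $d'$, or it is a leaf $d$, and then (4′) plays the role of (4). So the modified $\Theta$ is convergent, and the modified $\Theta_0$ is confluent if and only if there is no solution.

Finally, interpret (4′) by an identity in $\mathcal A_N$. Planar steps are steps on circuits, so Corollary 2.2 still applies to the squares. The argument of Theorem 4.3.1 then shows that no finite coherence basis exists when there is a solution. ∎
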